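\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ccal}{\mathscr{C}}
\newcommand{\Fcal}{\mathscr{F}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Qcal}{\mathscr{Q}}
\newcommand{\Vcal}{\mathscr{V}}
\newcommand{\Xcal}{\mathscr{X}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\pfr}{\mathfrak{p}}
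\newcommand{\None}{N^{(1)}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A transfer principle for height inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11J97; Secondary: 11G50, 14M22, 11H06}
\keywords{Vojta's Conjecture, $abc$ Conjecture, function fields, rationally connected varieties}

\begin{abstract}
We study linear inequalities between heights and radicals, such as the $abc$ inequality. We show that on a rationally connected variety such an inequality holds over number fields if and only if it holds over function fields of complex curves, no matter how it is proved there. The passage from function fields to number fields assumes Vojta's Conjecture, a proof of which was recently announced. Unconditionally, we prove a converse to that conjecture: on such a variety, every generically valid linear inequality between heights is a limit of positive combinations of trivial inequalities and of Vojta's inequalities for the quotients of the variety. We also show that the term $\epsilon h$ lost in the transfer cannot be replaced by $h^{1-\delta}$ for any fixed $\delta>0$.
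\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Transferring proofs and transferring theorems}
Much of Diophantine geometry is guided by the expectation that what is true for functions on a curve is true for numbers. The standard example is the Mason--Stothers theorem, which is proved by taking a derivative and whose counterpart is the $abc$ Conjecture. Following a suggestion of Pheidas, Pasten \cite{Pasten} constructed maps $\Z\to\Z$ that obey the Leibniz rule and are additive on one prescribed equation. He showed that, up to the values of the exponents, the existence of small non-degenerate maps of this kind is equivalent to the $abc$ Conjecture. This allows one to carry a function field proof over to $\Z$ when it uses additivity only once.

One would like much more. Some inequalities over function fields are proved by differentiating many times, and others come from Hodge theory or from the Bogomolov--Miyaoka--Yau inequality. Can one transfer a theorem without transferring its proof? We answer this question for rationally connected varieties, and hence for inequalities in any number of independent rational variables.

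\subsection{Height inequalities}
Let $X$ be a smooth projective variety of positive dimension over $\Qbar\subseteq\C$, and let $H$ be an ample divisor. A \emph{height inequality} on $X$ is a formal expression
\begin{equation}\label{EqnIneq}
h_L\le \sum_{j=1}^s c_j\,\None(D_j)
\end{equation}
where $L$ is an $\R$-divisor, the $D_j$ are effective divisors, and the $c_j$ are non-negative real numbers. We allow $s=0$.

Fix a number field $k$ over which these objects are defined, and a projective model of $X$ over $O_k$. For a number field $F\supseteq k$ and a non-zero fractional ideal $\bfr$ of $F$, put
$$
d(F)=\frac{\log|\mathrm{Disc}(F)|}{[F:\Q]},\qquad \deg\bfr=\frac{\log \mathrm{N}\bfr}{[F:\Q]}.
$$
If $P\in X(F)$ does not lie on the effective divisor $D$, then the closure of $D$ in the model cuts out an ideal $\afr\subseteq O_F$ on $P$. We write $\None_F(D,P)=\sum_{\pfr|\afr}\deg\pfr$ for its logarithmic radical. For $P\in X(\Qbar)$ we write $d(P)$ and $\None(D,P)$ for these quantities with $F=k(P)$, and we call $[k(P):\Q]$ the degree of $P$. Heights are absolute and logarithmic.

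\begin{definition}\label{DefHolds}
The inequality \eqref{EqnIneq} \emph{holds over function fields} if for every smooth projective complex curve $C$ and every $\epsilon>0$ there are a constant $\kappa$ and a countable union $Z$ of proper closed subsets of $X_\C$ such that
\begin{equation}\label{EqnFF}
\deg f^*L\le \sum_j c_j\,\# f^{-1}(D_j)+\epsilon\deg f^*H+\kappa
\end{equation}
for all $f:C\to X_\C$ with $f(C)\not\subseteq Z$.

It \emph{holds over number fields} if for every $\epsilon>0$ there is a constant $\kappa\ge0$ with the following property. For each $r\ge1$ there is a proper closed subset $Z\subseteq X$ such that
\begin{equation}\label{EqnNF}
h_L(P)\le \sum_j c_j\,\None(D_j,P)+\epsilon h_H(P)+\kappa\, d(P)+O(1)
\end{equation}
for all $P\in X(\Qbar)\smallsetminus Z$ of degree at most $r$. In both cases $Z$ is understood to contain the $D_j$.
\end{definition}

These notions do not depend on $H$, on $k$, or on the model. For points over a fixed number field the term $d(P)$ is bounded. For example, take $X=\Pro^1$ and the inequality $h_{\Ocal(1)}\le\None([0]+[1]+[\infty])$. Then \eqref{EqnFF} follows from Mason's theorem, and \eqref{EqnNF} over $\Q$ is the $abc$ Conjecture. Greatest common divisors are covered too, as they are measured by heights on blow-ups.

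\subsection{Vojta's Conjecture}
We use the following form of the conjecture in \cite{Vojta98}.

\begin{conjecture}[Vojta]\label{ConjVojta}
Let $Y$ be a smooth projective variety over $\Qbar$, let $\Delta$ be a simple normal crossings divisor and let $A$ be an ample divisor on $Y$. For all $\epsilon>0$ and $r\ge 1$ there is a proper closed subset $Z\subseteq Y$ such that
$$
h_{K_Y+\Delta}(P)\le \None(\Delta,P)+d(P)+\epsilon h_A(P)+O(1)
$$
for all $P\in Y(\Qbar)\smallsetminus Z$ of degree at most $r$.
\end{conjecture}

A proof was announced in December 2026 in \cite[Theorem A]{OpenAI}; the statement is reproduced in \cite[Theorem 2.2]{JOP}. We have not checked that proof, so we list Conjecture \ref{ConjVojta} as a hypothesis wherever it is used. Granting the announced theorem, all our results are unconditional.

\subsection{Main results}
Our first result says that the two halves of Definition \ref{DefHolds} agree.

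\begin{theorem}[Transfer principle]\label{ThmTransfer}
Let $X$ be rationally connected. Every height inequality on $X$ that holds over number fields holds over function fields. Conversely, assuming Conjecture \ref{ConjVojta}, every height inequality on $X$ that holds over function fields holds over number fields.
\end{theorem}

Conjecture \ref{ConjVojta} provides one particular list of inequalities. So the content of Theorem \ref{ThmTransfer} is that this list is complete. To make this precise, let $\pi:X\dashrightarrow Y$ be a dominant rational map with $m=\dim Y\ge1$, and let $\omega$ be a non-zero rational $m$-form on $Y$. We write $K_\pi$ for the divisor of zeros and poles of $\pi^*\omega$, seen as a rational section of the vector bundle $\Omega_X^m$. Its class does not depend on $\omega$, and $K_{\mathrm{id}}=K_X$. Vojta's Conjecture on a suitable model of $Y$ gives the inequality $h_{K_\pi}\le 0$; see Proposition \ref{PropKpi}. The next result is unconditional.

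\begin{theorem}[Converse to Vojta's Conjecture]\label{ThmConverse}
Let $X$ be rationally connected and let $L$ be an $\R$-divisor. The inequality $h_L\le0$ holds over function fields if and only if the following condition is satisfied:
\begin{itemize}
\item[(V)] For every $\epsilon>0$ there are finitely many dominant rational maps $\pi_i:X\dashrightarrow Y_i$ and real numbers $a_i\ge0$ such that $\epsilon H+\sum_i a_iK_{\pi_i}-L$ is big.
\end{itemize}
Furthermore, \emph{(V)} is satisfied whenever $h_L\le 0$ holds over number fields.
\end{theorem}

In Corollary \ref{CoroExceptional} we also transfer information on the exceptional set. On a rational surface, no new exceptions appear.

Finally, the agreement between the two settings is limited to the first order.

\begin{theorem}[The error term]\label{ThmError}
Let $X=(\Pro^1)^n$, let $D$ be the reduced divisor on which some coordinate equals $0$, $1$ or $\infty$, and let $h(u_1,\dots,u_n)=\sum_ih(u_i)$, which is a height for $K_X+D$. The inequality $h_{K_X+D}\le\None(D)$ holds over function fields even with $\epsilon=0$. However, there is $c_n>0$ such that the points $P\in (X\smallsetminus D)(\Q)$ with $h(P)\ge2$ and
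$$
h(P)\ge \None(D,P)+c_n\,\frac{h(P)^{n/(n+1)}}{\log h(P)}
$$
are Zariski dense.
\end{theorem}

For $n=1$ this is the order of magnitude found by Stewart and Tijdeman \cite{ST}. Letting $n$ grow, we see that no error term $h^{1-\delta}$ with a fixed $\delta>0$ is admissible in Theorem \ref{ThmTransfer} or in Conjecture \ref{ConjVojta}.

\subsection{Some geometric context}
Suppose that (V) fails. By duality there is a movable curve class $\alpha$ with $L\cdot\alpha>0$ and $K_\pi\cdot\alpha\le0$ for all $\pi$. A theorem of Campana and P\u{a}un then shows that the tangent bundle has no negative slope with respect to $\alpha$, and rational connectedness lets us make all the slopes positive (Section \ref{SecSlopes}). We approximate $\alpha$ by a curve on which the tangent bundle is ample. Its genus may be far larger than its degree, so we reduce modulo a prime, compose with Frobenius, and lift back to characteristic zero (Section \ref{SecCurves}). This produces maps of unbounded degree from one fixed curve, and they violate \eqref{EqnFF}. Radicals are reduced to heights by Geometry of Numbers (Section \ref{SecEquiv}).

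\subsection{Remarks on earlier work and on the hypotheses}
The dictionary that we study is due to Vojta \cite{Vojta87}. The closest transfer result known to us comes from the theory of globally valued fields of Ben Yaacov and Hrushovski, in particular from the work of Szachniewicz \cite{Szachniewicz}. That theory places no restriction on genus or discriminant, so it does not detect inequalities of $abc$ type.

Several ideas in our proofs come from elsewhere. The use of the tangent bundle at a rational point as a substitute for a derivative appears in Vojta's Tautological Conjecture \cite{VojtaCIME} and in Peyre's notion of freeness \cite{Peyre}. The classes $K_\pi$ are basic in Campana's theory \cite{Campana}. The variational argument in Lemma \ref{LemmaApprox} follows \cite{BDPP,LX}, and composing with Frobenius is Mori's device \cite{Mori}. Jovinelly, Lehmann and Riedl \cite{JLR} construct free curves of higher genus from positivity of the tangent bundle; Section \ref{SecCurves} is closely related to their work, and we prove what we need directly. Encoding a radical by a factorization $t_1t_2^2\cdots t_M^M$ is an idea of Vojta \cite{Vojta00}. Theorem \ref{ThmError} adapts the pigeonhole argument of \cite{ST}.

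Our results have two limitations. First, Definition \ref{DefHolds} asks for the inequality over all curves $C$, and we do not prove that $C=\Pro^1$ suffices. Secondly, we do not remove rational connectedness. Without it, Theorem \ref{ThmTransfer} applied to $h_H\le0$ would say that rational points are never dense on an algebraically hyperbolic variety. Conjecture \ref{ConjVojta} gives this directly only for varieties of general type.

\section{Vojta's inequalities and slopes}\label{SecSlopes}

\subsection{Notation and standard facts}
Varieties are taken over $\Qbar$ unless stated otherwise, and we enlarge $k$ whenever finitely many new objects are introduced. This changes $d(P)$ and $\None(D,P)$ by $O(1)$ and degrees by a bounded factor. We write $n=\dim X$, and we choose $H$ so that $T_X\otimes\Ocal(H)$ is globally generated. The spaces $N^1(X)$ and $N_1(X)$ of real numerical classes are the same for $X$ and for $X_\C$.

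For $F\subseteq F'$, the different of $F'/F$ has exponent at least $e-1$ at a prime of ramification index $e$. Hence
\begin{equation}\label{EqnField}
d(F)\le d(F')\quad\text{and}\quad \None_F(D,P)+d(F)\le\None_{F'}(D,P)+d(F').
\end{equation}
Let $\phi:X'\to X$ be a morphism of smooth projective varieties whose image is not contained in $D$. For $P'\in X'(F)$ outside $\phi^{-1}(D)$ we have, uniformly in $F$,
\begin{equation}\label{EqnRed}
\None_F(D,\phi(P'))\le h_{(\phi^*D)_\red}(P')+O(1).
\end{equation}

A morphism $f:C\to X_\C$ from a smooth projective complex curve is \emph{generic} if its image lies in no proper closed subset defined over $\Qbar$. There are only countably many such subsets. A generic $f$ spreads out to a smooth family of curves $\Ccal\to S$ over a $\Qbar$-variety $S$, with a dominant morphism $\Ccal\to X$. After shrinking $S$, the genus and any finitely many of the numbers $\deg f^*L$ and $\#f^{-1}(D)$ are the same for all members of the family.

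A big $\R$-divisor $B$ is the sum of an ample and an effective one. Thus $\deg f^*B\ge0$ for generic $f$, and $h_B$ is bounded below outside a proper closed subset.

The following fact is well known; compare \cite{PR}.

\begin{lemma}\label{LemmaMoving}
Let $\Delta$ be a simple normal crossings divisor on a smooth projective variety $Y$. If $f:C\to Y_\C$ is generic and $C$ has genus $g$, then $\deg f^*(K_Y+\Delta)\le \#f^{-1}(\Delta)+2g$.
\end{lemma}
\begin{proof}
We may assume that $f$ is not constant. Spread it out, and replace $S$ by a smooth subvariety of dimension $\dim Y-1$ such that $\phi:\Ccal\to Y$ is still dominant. Pulling back logarithmic forms of top degree gives an injection $\phi^*\omega_Y(\Delta)\to\omega_\Ccal((\phi^*\Delta)_\red)$. Now take degrees on a general fibre of $\Ccal\to S$.
\end{proof}

\subsection{The classes $K_\pi$}
Let $\pi:X\dashrightarrow Y$ be dominant, with $m=\dim Y\ge 1$. We apply weak toroidalization \cite[Theorem 1.1]{ADK}. After replacing $Y$ by a smooth projective birational model, there are a birational morphism $\rho:X'\to X$ with $X'$ smooth and projective, and simple normal crossings divisors $\Delta'\subseteq X'$ and $\Delta\subseteq Y$, such that $\pi'=\pi\circ\rho$ is a toroidal morphism $(X',\Delta')\to(Y,\Delta)$. Since $\pi'$ is dominant and the characteristic is zero, $\pi'^*\Omega^1_Y(\log\Delta)$ is then a subbundle of $\Omega^1_{X'}(\log\Delta')$.

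\begin{lemma}\label{LemmaToroidal}
Define $K_Y$ and $K_\pi$ by the same rational $m$-form. Then
$$
\rho^*K_\pi\le \pi'^*(K_Y+\Delta)-(\pi'^*\Delta)_\red .
$$
\end{lemma}
\begin{proof}
Regular forms pull back to regular forms, so $\rho^*K_\pi\le K_{\pi'}$. Let $E$ be a prime divisor on $X'$, let $z$ be a local coordinate defining $E$ near a general point, and let $\theta$ be a local generator of $\Omega_Y^m(\log\Delta)$ near the image of this point. It suffices to show that $\pi'^*\theta$, as a rational section of $\Omega^m_{X'}$, has order at most $0$ along $E$, and has a pole along $E$ when $\pi'(E)\subseteq\Delta$.

The first claim holds because $\pi'^*\theta$ vanishes nowhere as a logarithmic form. For the second one, let $y$ be a local equation of a component of $\Delta$ containing $\pi'(E)$. On $E$, the vector field $z\partial_z$ pairs with $\pi'^*(dy/y)$ to give the positive integer $\mathrm{ord}_E(\pi'^*y)$. So its image in $\pi'^*T_Y(-\log\Delta)$ does not vanish along $E$. By the subbundle property, the contraction of $\pi'^*\theta$ with $z\partial_z$ is a logarithmic form that does not vanish along $E$. If $\pi'^*\theta$ were regular along $E$, this contraction would be divisible by $z$.
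\end{proof}

\begin{proposition}\label{PropKpi}
Let $\pi:X\dashrightarrow Y$ be as above.
\begin{itemize}
\item[(i)] If $f:C\to X_\C$ is generic and $C$ has genus $g$, then $\deg f^*K_\pi\le2g$.
\item[(ii)] Assume Conjecture \ref{ConjVojta}. Given $\epsilon>0$ and $r\ge1$, we have $h_{K_\pi}(P)\le d(P)+\epsilon h_H(P)+O(1)$ for all $P$ of degree at most $r$ outside a proper closed subset.
\end{itemize}
\end{proposition}
\begin{proof}
For (i), lift $f$ to $f':C\to X'_\C$. Apply Lemma \ref{LemmaToroidal} to $f'$ and Lemma \ref{LemmaMoving} to $\pi'f'$, and note that $\#(\pi'f')^{-1}(\Delta)\le\deg f'^*(\pi'^*\Delta)_\red$.

For (ii), we discard a proper closed subset and let $P'=\rho^{-1}(P)$ and $Q=\pi'(P')$. Then $k(Q)\subseteq k(P')=k(P)$. Let $A$ be ample on $Y$ and let $\eta>0$. Conjecture \ref{ConjVojta}, followed by \eqref{EqnField} and \eqref{EqnRed}, gives
\begin{align*}
h_{K_Y+\Delta}(Q)&\le \None(\Delta,Q)+d(Q)+\eta h_A(Q)+O(1)\\
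&\le h_{(\pi'^*\Delta)_\red}(P')+d(P)+\eta h_A(Q)+O(1)
\end{align*}
outside a proper closed subset. We have $h_A(Q)\ll h_H(P)+O(1)$ where $\pi$ is defined. The result follows from Lemma \ref{LemmaToroidal} by taking $\eta$ small.
\end{proof}

\subsection{The cone $\Vcal(X)$}
Let $\Mov(X)\subseteq N_1(X)$ be the dual of the pseudo-effective cone. By \cite{BDPP}, this is the closed cone of movable curves. We define
$$
\Vcal(X)=\{\alpha\in\Mov(X): K_\pi\cdot\alpha\le0\text{ for every }\pi\}.
$$
Allowing maps $\pi$ defined over $\C$ gives the same cone, because a general specialization of $\pi$ to $\Qbar$ does not change the numerical class of $K_\pi$. For $\alpha\in\Mov(X)$ put
$$
\mu(\alpha)=\inf_\Qcal\frac{c_1(\Qcal)\cdot\alpha}{\rk\Qcal}
$$
where $\Qcal$ varies over the non-zero torsion-free quotients of $T_X$. The function $\mu$ is positively homogeneous and superadditive. Since $\Qcal\otimes\Ocal(H)$ is globally generated, we have $\mu(\alpha)\ge-H\cdot\alpha$.

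Harder--Narasimhan filtrations exist with respect to any movable class, and minimal slopes add under tensor products modulo torsion; see \cite{GKP}. We also need the following result.

\begin{theorem}[Campana--P\u{a}un, {\cite[Theorem 1.1]{CP}}]\label{ThmCP}
Let $\Fcal$ be a foliation on a smooth complex projective variety. If all the Harder--Narasimhan slopes of $\Fcal$ with respect to some movable class are positive, then $\Fcal$ is the foliation by the fibres of a dominant rational map.
\end{theorem}

\begin{lemma}\label{LemmaSlope}
If $\alpha\in\Vcal(X)$, then $\mu(\alpha)\ge0$.
\end{lemma}
\begin{proof}
Suppose that $\mu(\alpha)<0$, and work over $\C$. Let $\Fcal\subseteq T_X$ be the part of the Harder--Narasimhan filtration with positive slopes, and let $\Qcal=T_X/\Fcal$. The slopes of $\Qcal$ are non-positive and the last one is negative, so $c_1(\Qcal)\cdot\alpha<0$.

The Lie bracket induces a linear map $\bigwedge^2\Fcal\to\Qcal$, which vanishes by comparison of slopes. So $\Fcal$ is a foliation, and by Theorem \ref{ThmCP} it is given by a dominant rational map $\pi:X\dashrightarrow Y$. (If $\Fcal=0$, take $\pi=\mathrm{id}$.) Outside a set of codimension $2$, the dual of $\Qcal$ is the subbundle of $\Omega_X^1$ that is generically equal to $\pi^*\Omega_Y^1$. Hence $K_\pi\cdot\alpha=-c_1(\Qcal)\cdot\alpha>0$, a contradiction.
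\end{proof}

The next lemma is the only step of the construction that needs rational connectedness.

\begin{lemma}\label{LemmaRC}
Let $X$ be rationally connected. Every class in $\Vcal(X)$ is a limit of classes $\alpha$ in the interior of $\Mov(X)$ with $\mu(\alpha)>0$.
\end{lemma}
\begin{proof}
Let $\gamma_0$ be the class of a very free rational curve. A general deformation of this curve is very free and avoids any given subset of codimension $2$, by \cite[II.3.7]{Kollar}. So $\gamma_0\in\Mov(X)$ and $\mu(\gamma_0)\ge1$. Adding a small multiple of an interior class, we obtain $\gamma$ in the interior of $\Mov(X)$ with $\mu(\gamma)>0$. For $\alpha_0\in\Vcal(X)$ and $t>0$, the class $\alpha_0+t\gamma$ is interior, and Lemma \ref{LemmaSlope} gives $\mu(\alpha_0+t\gamma)\ge t\mu(\gamma)>0$.
\end{proof}

\section{Curves of fixed genus in a prescribed class}\label{SecCurves}

In this section we show that the inequalities defining $\Vcal(X)$ are the only obstructions to the existence of maps of large degree from a fixed curve.

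\begin{theorem}[Existence of curves]\label{ThmCurves}
Let $X$ be rationally connected, and let $U\subseteq N_1(X)$ be an open cone that meets $\Vcal(X)$. There are a smooth projective complex curve $C$, a class $\beta\in U$, and infinitely many positive integers $\ell$ with the following property: for every countable union $Z$ of proper closed subsets of $X_\C$ there is $f:C\to X_\C$ with $f_*[C]=\ell\beta$ and $f(C)\not\subseteq Z$.
\end{theorem}

This is clear for $X=\Pro^1$, so we assume $n\ge2$.

\subsection{Approximation by complete intersections}
By a \emph{modification} we mean a birational morphism from a smooth projective variety. We need to approximate a movable class with a relative error that is uniform over all nef divisors on all modifications.

\begin{lemma}\label{LemmaApprox}
Let $\alpha$ be in the interior of $\Mov(X)$ and let $0<\eta<1$. There are a modification $\rho:X'\to X$, an ample $\Q$-divisor $A$ on $X'$, and a number $v>0$ with the following property. For every modification $\sigma:X''\to X'$ and every nef divisor $G$ on $X''$, the numbers
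$$
a=v^{-1}(\sigma^*A)^{n-1}\cdot G\qquad\text{and}\qquad b=((\rho\sigma)_*G)\cdot\alpha
$$
satisfy $|a-b|\le\eta b$.
\end{lemma}
\begin{proof}
The pseudo-effective classes $\xi$ with $\xi\cdot\alpha=1$ form a compact set. Let $v>0$ be the maximum of the volume on this set. The volume does not decrease under birational push-forward. So for every modification $\tau:X''\to X$ and every $\xi\in N^1(X'')$ we have
\begin{equation}\label{EqnVol}
\vol(\xi)\le v\cdot\max\{\tau_*\xi\cdot\alpha,0\}^n .
\end{equation}

Put $\delta=2^{-n}\eta$. There is a big rational class $\xi_0$ on $X$ with $\xi_0\cdot\alpha\le1$ and $\vol(\xi_0)>(1-\delta^2)v$. Fujita's approximation theorem \cite[Theorem 11.4.4]{Lazarsfeld} gives a modification $\rho:X'\to X$ and an ample $\Q$-divisor $A$ such that $\rho^*\xi_0-A$ is an effective class and $A^n\ge(1-\delta^2)v$. In particular $\rho_*A\cdot\alpha\le1$.

Let $\sigma$ and $G$ be given, and note that $a,b\ge0$. For $t>0$ and either choice of sign we have
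$$
\vol(\sigma^*A\pm tG)\ge A^n\pm nt\,(\sigma^*A)^{n-1}\cdot G.
$$
For the plus sign this follows by expanding $(\sigma^*A+tG)^n$. For the minus sign it is Siu's inequality for a difference of nef classes \cite[Theorem 2.2.15 and Example 2.2.33]{Lazarsfeld}. Together with \eqref{EqnVol}, this gives
$$
1-\delta^2\pm nta\le\max\{1\pm tb,0\}^n.
$$
If $b=0$, we let $t\to\infty$ and find $a=0$. Otherwise we take $t=\delta/b$. Since $(1\pm\delta)^n\le1\pm n\delta+2^n\delta^2$, we obtain $|a/b-1|\le(2^n+1)\delta/n\le\eta$.
\end{proof}

\subsection{Making the tangent bundle ample}

\begin{proposition}\label{PropAmple}
Let $\alpha$ be in the interior of $\Mov(X)$ with $\mu(\alpha)>0$, and let $U$ be an open cone containing $\alpha$. There are a smooth projective curve $C$ and a morphism $f:C\to X$ over $\Qbar$ such that $f_*[C]\in U$ and $f^*T_X$ is ample.
\end{proposition}
\begin{proof}
Apply Lemma \ref{LemmaApprox} with $\eta$ so small that $(1-\eta)\mu(\alpha)>2\eta\,H\cdot\alpha$. Taking for $G$ the pull-backs of ample divisors that span $N^1(X)$, we see that $v^{-1}\rho_*(A^{n-1})$ lies in $U$ if $\eta$ is small enough.

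Let $\Qcal'$ be a torsion-free quotient of $\rho^*T_X$ of rank $m\ge1$. It defines a rational section of a Grassmann bundle. Resolving this section gives a modification $\sigma:X''\to X'$ and a locally free quotient $\Qcal''$ of $(\rho\sigma)^*T_X$. Let $\Qcal$ be the torsion-free quotient of $T_X$ with the same generic fibre. Then
$$
\sigma_*c_1(\Qcal'')=c_1(\Qcal')\quad\text{and}\quad(\rho\sigma)_*c_1(\Qcal'')=c_1(\Qcal).
$$
By our choice of $H$, the class $c_1(\Qcal'')+m(\rho\sigma)^*H$ is globally generated, hence nef. Lemma \ref{LemmaApprox}, applied to this class and to $(\rho\sigma)^*H$, gives
\begin{align*}
v^{-1}A^{n-1}\cdot c_1(\Qcal')&\ge(1-\eta)\,(c_1(\Qcal)+mH)\cdot\alpha-(1+\eta)\,mH\cdot\alpha\\
&\ge m\big((1-\eta)\mu(\alpha)-2\eta\,H\cdot\alpha\big)>0.
\end{align*}
So all the Harder--Narasimhan slopes of $\rho^*T_X$ with respect to $A$ are positive.

Let $C\subseteq X'$ be a general complete intersection curve cut out by sufficiently high multiples of $A$. By the Mehta--Ramanathan theorem \cite[Theorem 7.2.1]{HL}, the graded pieces of the filtration stay semistable on $C$. Hence $\rho^*T_X|_C$ is an iterated extension of semistable bundles of positive degree. In characteristic zero such a bundle is ample \cite[Theorem 6.4.15]{Lazarsfeld}. We take $f=\rho|_C$.
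\end{proof}

\subsection{Raising the degree}

\begin{proposition}\label{PropFrobenius}
Let $f:C\to X$ be a morphism over $\Qbar$ from a smooth projective curve, with $f^*T_X$ ample. Fix a point $o\in C$. For infinitely many positive integers $\ell$ there is $f_\ell:C\to X$ with
$$
(f_\ell)_*[C]=\ell\, f_*[C]\qquad\text{and}\qquad H^1(C,f_\ell^*T_X(-o))=0.
$$
\end{proposition}
\begin{proof}
Choose line bundles $L_i$ that span $N^1(X)$. Spread everything out over a ring $R$ obtained from $O_k$ by inverting a positive integer. We may assume that the models $\Ccal$ and $\Xcal$ are smooth and projective over $R$, and that $f^*T_{\Xcal/R}$ is ample on every fibre. Fix a closed fibre $\bar C$ of $\Ccal$, defined over $\F_q$. Let $\bar f$ be the reduction of $f$ and let $E=\bar f^*T_{\Xcal/R}$. Let $\Phi:\bar C\to\bar C$ be the $q$-power Frobenius, which is an $\F_q$-morphism of degree $q$.

Since $E$ is ample, there is $\delta>0$ such that $\Ocal(1)$ minus $\delta$ times the fibre over $o$ is ample on $\Pro(E)$. It follows that every invertible quotient of $(\Phi^e)^*E$ has degree at least $\delta q^e$. Let $g$ be the genus of $C$ and take any $e$ with $\delta q^e>2g-1$. Then there is no non-zero map $(\Phi^e)^*E\to\omega_{\bar C}(o)$. By Serre duality, $H^1(\bar C,(\Phi^e)^*E(-o))=0$, and therefore also $H^1(\bar C,(\Phi^e)^*E)=0$.

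The last group contains the obstructions to deforming $\bar f\circ\Phi^e$. So the scheme $\Hom_R(\Ccal,\Xcal)$ is smooth over $R$ at this point; see \cite[I.2.17 and II.1.7]{Kollar}. The irreducible component through the point therefore dominates $\mathrm{Spec}\,R$. The degrees of the $L_i$ are constant on this component, and the required vanishing of $H^1$ holds on a non-empty open subset of it. Any $\Qbar$-point of this open subset gives $f_\ell$ with $\ell=q^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCurves}]
Lemma \ref{LemmaRC} and Proposition \ref{PropAmple} give $f:C\to X$ with $\beta=f_*[C]\in U$ and $f^*T_X$ ample. Let $f_\ell$ be as in Proposition \ref{PropFrobenius}. The scheme $\Hom(C,X)$ is smooth at $f_\ell$, and the differential at $f_\ell$ of evaluation at $o$ is surjective. So evaluation at $o$ is dominant on the component through $f_\ell$. As $\C$ is uncountable, some complex point of this component sends $o$ outside $Z$.
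\end{proof}

\section{The arithmetic inequality is equivalent to the geometric one}\label{SecEquiv}

\subsection{From number fields to function fields}
This direction is a specialization argument of a familiar kind, and it works for every $X$.

\begin{lemma}\label{LemmaSpecial}
If \eqref{EqnIneq} holds over number fields, then it holds over function fields.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and let $\kappa$ be as in \eqref{EqnNF}. Let $f:C\to X_\C$ be generic, with $C$ of genus $g$. We will prove \eqref{EqnFF} with the constant $4g(\kappa+\sum_jc_j)$.

Choose $\phi:C\to\Pro^1$ of degree $e\le g+1$. Its ramification divisor has degree $2g-2+2e\le4g$. Spread out $(C,f,\phi)$ over a variety $S$. By Noether normalization there is $r_0$ such that the points of $S$ of degree at most $r_0$ are dense. Let $Z$ be the exceptional set in \eqref{EqnNF} for $r=r_0e$. The family dominates $X$. So, without changing any of the numbers in \eqref{EqnFF}, we may specialize and assume that $(C,f,\phi)$ is defined over a number field $F\supseteq k$ of degree at most $r_0$, and that $f(C)\not\subseteq Z$.

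For each positive integer $t$ choose $Q_t\in\phi^{-1}(t)$ and put $P_t=f(Q_t)$. For large $t$, the point $P_t$ has degree at most $r$ and lies outside $Z$. Put $\lambda=e^{-1}\log t$. For every divisor $G$ on $C$ we have $h_G(Q_t)=(\deg G+o(1))\lambda$ as $t\to\infty$. The ramified Chevalley--Weil theorem \cite[Theorem 5.1.6]{Vojta87} bounds $d(F(Q_t))$, up to $O(1)$, by the height of $Q_t$ with respect to the ramification divisor of $\phi$. Using \eqref{EqnField} and \eqref{EqnRed} we get
$$
d(P_t)\le(4g+o(1))\lambda,\qquad \None(D_j,P_t)\le\big(\#f^{-1}(D_j)+4g+o(1)\big)\lambda .
$$
Now apply \eqref{EqnNF} to $P_t$, divide by $\lambda$, and let $t\to\infty$.
\end{proof}

\subsection{Inequalities without radicals}

\begin{proof}[Proof of Theorem \ref{ThmConverse}]
Suppose that (V) holds. For a generic map $f$ from a curve of genus $g$, Proposition \ref{PropKpi}(i) gives $\deg f^*L\le\epsilon\deg f^*H+2g\sum_ia_i$. So $h_L\le0$ holds over function fields.

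Conversely, suppose that $h_L\le0$ holds over function fields. We claim that $L\cdot\alpha\le0$ for all $\alpha\in\Vcal(X)$. Otherwise, for some $\epsilon>0$, the open half-space $U$ on which $L-\epsilon H$ is positive meets $\Vcal(X)$. Theorem \ref{ThmCurves} then gives a curve $C$ such that, whatever the set $Z$, the number $\deg f^*(L-\epsilon H)$ is unbounded above on the maps $f:C\to X_\C$ with $f(C)\not\subseteq Z$. This contradicts \eqref{EqnFF}.

Let $\Gamma\subseteq N^1(X)$ be the convex cone generated by the classes $K_\pi$ and by the negatives of effective classes. By definition, $\Vcal(X)$ is the set of curve classes that are non-positive on $\Gamma$. By the claim and the bipolar theorem, $L$ lies in the closure of $\Gamma$. Given $\epsilon>0$, choose $\sum_ia_iK_{\pi_i}-E\in\Gamma$, with $E$ effective, so close to $L$ that $\epsilon H+\sum_ia_iK_{\pi_i}-E-L$ is ample. Adding $E$ proves (V).

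The last assertion of the theorem now follows from Lemma \ref{LemmaSpecial}.
\end{proof}

\begin{corollary}\label{CoroPure}
Assume Conjecture \ref{ConjVojta} and let $X$ be rationally connected. If $h_L\le0$ holds over function fields, then it holds over number fields.
\end{corollary}
\begin{proof}
By (V) and Proposition \ref{PropKpi}(ii), we have $h_L(P)\le2\epsilon h_H(P)+(\sum_ia_i)\,d(P)+O(1)$ for $P$ of degree at most $r$ outside a proper closed subset. The $a_i$ do not depend on $r$.
\end{proof}

\subsection{Radicals through Geometry of Numbers}
We now replace each radical by a height on an auxiliary variety. Over function fields this height is at least the radical. Over number fields, Minkowski's theorem provides points at which it is not much larger.

\begin{lemma}\label{LemmaRadical}
Let $D_1,\dots,D_s$ be effective divisors on $X$ and let $M\ge2$ be an integer. There are a modification $X^\sharp$ of $W=X\times(\Pro^1)^{s(M+1)}$ with projection $\tau:X^\sharp\to X$, divisors $R_1,\dots,R_s$ and an ample divisor $H^\sharp$ on $X^\sharp$, and a constant $c$, with the following properties.
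\begin{itemize}
\item[(i)] For every generic $f:C\to X^\sharp_\C$ we have $\#(\tau f)^{-1}(D_j)\le\deg f^*R_j$.
\item[(ii)] For every proper closed $Z^\sharp\subseteq X^\sharp$ there is a proper closed $Z\subseteq X$ such that each $P\in X(\Qbar)\smallsetminus Z$ has a lift $P^\sharp\notin Z^\sharp$ with $k(P^\sharp)=k(P)$ and
\begin{align*}
h_{R_j}(P^\sharp)&\le\None(D_j,P)+M^{-1}h_{D_j}(P)+c\,d(P)+O(1),\\
h_{H^\sharp}(P^\sharp)&\le c\,h_H(P)+c\,d(P)+O(1).
\end{align*}
\end{itemize}
\end{lemma}
\begin{proof}
Let $t_{ji}$, for $1\le j\le s$ and $0\le i\le M$, be the coordinates on the factors $\Pro^1$. Let $T_{ji}$ be the divisor $t_{ji}=0$ and put
$$
T_j=MT_{j0}+T_{j1}+2T_{j2}+\dots+MT_{jM}.
$$
Choose $X^\sharp$ so that each scheme-theoretic intersection $D_j\cap T_j$ in $W$ pulls back to a Cartier divisor $G_j$. Omitting pull-backs from the notation, define
$$
R_j=(D_j-G_j)+\sum_{i=0}^MT_{ji}.
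$$
Both summands are effective. Let $x\in C$ be a point with $\tau f(x)\in D_j$. Either some $t_{ji}$ vanishes at $x$, or $f^*G_j$ has order $0$ at $x$. In both cases $f^*R_j$ has order at least $1$ at $x$. This proves (i).

For (ii), let $P$ lie outside the $D_j$ and put $F=k(P)$. For a place $v$ of $F$, let $|\cdot|_v$ extend the usual absolute value of $\Q$ and let $w_v=[F_v:\Q_v]/[F:\Q]$. Let $\lambda_{j,v}\ge0$ be the value at $P$ of a local height for $D_j$, taken from the integral model at the finite places. Thus $h_{D_j}(P)=\sum_vw_v\lambda_{j,v}+O(1)$. We use Minkowski's theorem in the following form: if $\bfr$ is a non-zero fractional ideal and $\sum_{v|\infty}w_vb_v\ge\deg\bfr+d(F)/2$, then there is a non-zero $t\in\bfr$ with $\log|t|_v\le b_v$ for all $v|\infty$.

Let $\afr_j$ be the ideal cut out by $D_j$ on $P$. Write $\afr_j=\afr_{j1}\afr_{j2}^2\cdots\afr_{jM}^M$, where for $i<M$ the ideal $\afr_{ji}$ is the product of the primes whose exponent in $\afr_j$ is congruent to $i$ modulo $M$. Then
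$$
\sum_{i=1}^M\deg\afr_{ji}\le\None(D_j,P)+M^{-1}\deg\afr_j .
$$
For $1\le i\le M$, Minkowski's theorem with all the $b_v$ equal gives a non-zero $t_{ji}\in\afr_{ji}$ with $h(t_{ji})\le\deg\afr_{ji}+d(F)/2$.

Next, let $m_j$ be the least positive integer with $\log m_j\ge M^{-1}\sum_{v|\infty}w_v\lambda_{j,v}+d(F)/2$. Minkowski's theorem gives a non-zero $t_{j0}\in m_j^{-1}O_F$ with $\log|t_{j0}|_v\le-\lambda_{j,v}/M\le0$ for all $v|\infty$. In particular $h(t_{j0})\le\log m_j$. Adding up,
\begin{equation}\label{EqnSumt}
\sum_{i=0}^Mh(t_{ji})\le\None(D_j,P)+M^{-1}h_{D_j}(P)+\frac{M+1}{2}\,d(P)+O(1).
\end{equation}

At every place, the local height of the point $(P,t)\in W$ with respect to $T_j$ is at least $\lambda_{j,v}$. At the finite places this holds because $\prod_{i\ge1}t_{ji}^i\in\afr_j$, and at the infinite places by the choice of $t_{j0}$. The local height for an intersection of subschemes is the minimum of their local heights \cite{Silverman}, so
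\begin{equation}\label{EqnGcd}
h_{D_j\cap T_j}(P,t)\ge h_{D_j}(P)-O(1).
\end{equation}

It remains to avoid $Z^\sharp$. Fix any ample $H^\sharp$. The divisor $H+\sum_{j,i}T_{ji}$ is big on $X^\sharp$, so
\begin{equation}\label{EqnBig}
h_{H^\sharp}\le c'\Big(h_H+\sum_{j,i}h_{T_{ji}}\Big)+O(1)
\end{equation}
for some constant $c'$ outside a proper closed subset, which we add to $Z^\sharp$. Let $\Theta\subseteq W$ be a divisor containing the image of $Z^\sharp$ and the locus over which $X^\sharp\to W$ is not an isomorphism. Let $Z$ be the union of the $D_j$ and of the proper closed set of points of $X$ whose whole fibre in $W$ lies in $\Theta$. For $P\notin Z$, the fibre of $\Theta$ over $P$ is defined by a non-zero polynomial of degree at most $\ell$ in each variable, with $\ell$ independent of $P$. After multiplying each $t_{ji}$ by a suitable integer between $1$ and $\ell+1$, we have $(P,t)\notin\Theta$. This only changes the terms $O(1)$ in \eqref{EqnSumt} and \eqref{EqnGcd}.

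Let $P^\sharp$ be the point above $(P,t)$. The first bound in (ii) follows from \eqref{EqnSumt} and \eqref{EqnGcd}. The second one follows from \eqref{EqnSumt} and \eqref{EqnBig}, since $\None(D_j,P)\le h_{D_j}(P)+O(1)$.
\end{proof}

\subsection{From function fields to number fields}

\begin{proof}[Proof of Theorem \ref{ThmTransfer}]
The first assertion is Lemma \ref{LemmaSpecial}. Assume now Conjecture \ref{ConjVojta}, and suppose that \eqref{EqnIneq} holds over function fields. Given $\epsilon>0$, choose $M$ so that $\epsilon H-M^{-1}\sum_jc_jD_j$ is ample, and apply Lemma \ref{LemmaRadical}. The variety $X^\sharp$ is rationally connected. Put
$$
L^\sharp=\tau^*L-\sum_jc_jR_j .
$$
By Lemma \ref{LemmaRadical}(i), the inequality $h_{L^\sharp}\le0$ holds over function fields on $X^\sharp$. By Corollary \ref{CoroPure} it holds over number fields. So there is $\kappa'$ such that, for each $r$, we have
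$$
h_{L^\sharp}(P^\sharp)\le\frac{\epsilon}{c}\,h_{H^\sharp}(P^\sharp)+\kappa'd(P^\sharp)+O(1)
$$
for all $P^\sharp$ of degree at most $r$ outside a proper closed subset $Z^\sharp$. Applying this to the lifts in Lemma \ref{LemmaRadical}(ii), we obtain
\begin{align*}
h_L(P)&=h_{L^\sharp}(P^\sharp)+\sum_jc_jh_{R_j}(P^\sharp)+O(1)\\
&\le\sum_jc_j\None(D_j,P)+2\epsilon h_H(P)+\Big(\kappa'+\epsilon+c\sum_jc_j\Big)d(P)+O(1)
\end{align*}
for all $P\notin Z$ of degree at most $r$. The coefficient of $d(P)$ does not depend on $r$.
\end{proof}

\section{Exceptional sets and error terms}\label{SecFinal}

\subsection{The exceptional set}
Theorems over function fields often come with an explicit exceptional set, and part of this information can be transferred as well. Below, the birational properties of a subvariety refer to a smooth projective model.

\begin{corollary}\label{CoroExceptional}
Assume Conjecture \ref{ConjVojta}. Let $X$ be any smooth projective variety and let $Z_0\subseteq X$ be a proper closed subset containing the $D_j$. Suppose that \eqref{EqnIneq} holds over function fields with $Z=Z_0$ for all $C$ and $\epsilon$. Given $\epsilon>0$ and $r\ge1$, there are a constant $\kappa$ and finitely many subvarieties $V_i$ such that \eqref{EqnNF} holds for all points of degree at most $r$ outside $Z_0\cup\bigcup_iV_i$. Each $V_i$ has dimension at least $2$ and is neither rationally connected nor of general type. In particular, there are no $V_i$ if $X$ is a rational surface.
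\end{corollary}
\begin{proof}
We prove the assertion for the points of each irreducible subvariety $V\subseteq X$, by induction on $\dim V$. There is nothing to do if $V$ is a point or lies in $Z_0$. If $V$ qualifies as one of the $V_i$, we add it to the list. In the remaining cases it suffices to prove \eqref{EqnNF} outside a proper closed subset of $V$.

Let $\iota:\tilde V\to V$ be a resolution. The pull-back of \eqref{EqnIneq} to $\tilde V$ holds over function fields, and $\iota^*H$ is big. If $\tilde V$ is rationally connected, we apply Theorem \ref{ThmTransfer}. If $\tilde V$ is of general type, Conjecture \ref{ConjVojta} bounds an ample height by $O(d(P)+1)$ outside a proper closed subset, which is enough.

The only case left is that $\tilde V$ is an elliptic curve. Applying \eqref{EqnFF} to $\iota\circ[m]$ and letting $m\to\infty$, we find $\deg\iota^*L\le\sum_jc_j\deg(\iota^*D_j)_\red$. Now \eqref{EqnNF} follows from Conjecture \ref{ConjVojta} on $\tilde V$ with $\Delta=(\iota^*D_j)_\red$.
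\end{proof}

\subsection{Proof of concept: sums of four terms}
The following example is only meant to illustrate the method. Let $X$ be the plane $x_1+x_2+x_3+x_4=0$ in $\Pro^3$, let $D$ be the divisor $x_1x_2x_3x_4=0$, and let $Z_0$ be the locus where some non-empty proper subsum vanishes. Brownawell and Masser \cite{BM} proved, using Wronskians of higher order, that
$$
\deg f^*\Ocal(1)\le3\,\#f^{-1}(D)+6g
$$
for every map $f$ from a curve of genus $g$ whose image is not contained in $Z_0$. Assuming Conjecture \ref{ConjVojta}, Corollary \ref{CoroExceptional} turns this into
$$
\max_i|a_i|\ll_\epsilon\rad(a_1a_2a_3a_4)^{3+\epsilon}
$$
for all integers $a_1,\dots,a_4$ with no common factor, with sum zero, and with no vanishing proper subsum. This is the four-term case of the conjecture of Browkin and Brzezi\'nski \cite{BB}. We used only the statement of the function field theorem, and no knowledge of the exceptional set in Conjecture \ref{ConjVojta}.

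\subsection{The error term}
The point of the next proof is that all $n$ coordinates can be built from the same small primes, which are counted only once in the radical.

\begin{proof}[Proof of Theorem \ref{ThmError}]
The assertion on function fields is Lemma \ref{LemmaMoving}. Let $Z\subseteq X$ be a proper closed subset. Its affine part lies in the zero set of a non-zero polynomial of degree at most $\ell$ in each variable, for some $\ell$.

Let $y$ be large, let $m$ be the number of odd primes $p\le y$, and put $E=\lceil(ey)^{1/n}\rceil$. Consider the $E^m$ integers $\prod_pp^{\nu_p}$, where $p$ varies over these primes and $0\le \nu_p<E$. Let $t$ be the largest integer with $2^t(\ell+2)\le E^m$. Some residue class modulo $2^t$ contains $\ell+2$ of these integers. Dividing by one of them, we obtain $\ell+1$ positive rational numbers $u\ne1$. In lowest terms, each $u=a/b$ satisfies
$$
2^t\mid a-b,\qquad h(u)\le Em\log y,
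$$
and $ab$ is composed of odd primes $p\le y$. In particular $\log\rad(a-b)\le h(u)-(t-1)\log2$.

Some point $P=(u_1,\dots,u_n)$ with coordinates among these $\ell+1$ numbers lies outside $Z$, and it satisfies
$$
\None(D,P)\le m\log y+h(P)-n(t-1)\log2 .
$$
We have $t\log2\ge m\log E-\log(2\ell+4)$ and $nm\log E\ge m\log y+m$. Therefore, once $y$ is large in terms of $n$ and $\ell$,
$$
h(P)-\None(D,P)\ge m/2 .
$$
In particular $m/2\le h(P)\le nEm\log y$. Chebyshev's estimate $m\asymp y/\log y$ now gives $y\gg_nh(P)^{n/(n+1)}$ and $\log y\ll\log h(P)$. So $m\gg_nh(P)^{n/(n+1)}/\log h(P)$, with a constant that does not depend on $Z$.
\end{proof}

\end{document}
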